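\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Brill-Noether Theory for Covers of Irrational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general primitive cover of degree $n$ of a general curve of genus $h \geq 2$, simply branched at $b$ points, satisfies the Brill-Noether Theorem whenever $2 \leq b \leq 6n-6$. This was previously known for double covers. When $h$ is even the bound is sharp, and we obtain a complete classification of the Hurwitz spaces of primitive covers whose general member is Brill-Noether general. When $h$ is odd, we show that the theorem fails for $b > 8n-8$. The proof folds a chain of curves of genus one and two back and forth over a chain of elliptic curves.
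\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Let $Y$ be a smooth complex projective curve of genus $g$, and let $W^r_d(Y)$ be the variety of line bundles on $Y$ of degree $d$ with at least $r+1$ independent sections. Its expected dimension is
\[
\rho(g,r,d) := g-(r+1)(g-d+r).
\]
We say that $Y$ is \emph{Brill-Noether general} if, whenever $r \geq 0$ and $g-d+r \geq 0$, the variety $W^r_d(Y)$ has dimension $\rho(g,r,d)$ when this number is nonnegative and is empty otherwise. Griffiths and Harris proved that a general curve has this property \cite{GH80}.

Suppose now that $Y$ is a branched cover of another curve $X$. When does the covering force $Y$ to carry unexpected linear series? For $X=\PP^1$, the linear series on a general cover are understood in great detail \cite{Pflueger, JR, Larson, LLV}. Much less is known when $X$ is irrational. For elliptic $X$, Knutsen and Lelli-Chiesa describe the pencils on a general cover \cite{KLC}, and the Brill-Noether general curves of genus $g$ constructed in \cite{FT} on ruled surfaces are covers of degree $g$. For $X$ of higher genus, the existing results concern mainly double covers and cyclic covers. Bud proved that a general double cover with two branch points is Brill-Noether general \cite{Bud1}, and D'Evangelista and Lelli-Chiesa extended this to four and six branch points \cite{DLC} (see also \cite{Bud2}). Unramified cyclic covers are studied in \cite{AF, Schwarz}.

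In this paper, we treat covers of every degree. A cover $\pi \colon Y \to X$ is \emph{primitive} if it does not factor through an unramified cover of $X$ of degree greater than one. For $n,h \geq 2$ and a positive even integer $b$, we write $\cH_{n,h,b}$ for the Hurwitz space of primitive covers of degree $n$, simply branched at $b$ points, whose target has genus $h$. This space is irreducible (see Section~\ref{Sec:Hurwitz}), and the source of such a cover has genus
\[
g = n(h-1)+1+\frac{b}{2}.
\]

\begin{theorem}
\label{Thm:Main}
Let $n,h \geq 2$, and let $\pi \colon Y \to X$ be a general point of $\cH_{n,h,b}$. If $2 \leq b \leq 6n-6$, then $Y$ is Brill-Noether general.
\end{theorem}

The case $n=2$ recovers the Brill-Noether generality results of \cite{Bud1, DLC}. At the other extreme, taking $h=b=2$, we obtain in every genus $g \geq 4$ a Hurwitz space of dimension five whose general member is Brill-Noether general. If $b$ is large, then pencils pulled back from $X$ violate the Brill-Noether Theorem. For even $h$, this happens as soon as $b$ leaves the range of Theorem~\ref{Thm:Main}.

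\begin{theorem}
\label{Thm:Sharp}
Let $n,h \geq 2$, let $b$ be a positive even integer, and let $\pi \colon Y \to X$ be a general point of $\cH_{n,h,b}$.
\begin{enumerate}
\item If $h$ is even, then $Y$ is Brill-Noether general if and only if $b \leq 6n-6$.
\item If $h$ is odd, then $Y$ is Brill-Noether general if $b \leq 6n-6$, and is not if $b > 8n-8$.
\end{enumerate}
\end{theorem}

\subsection{Folded Chains}

A standard way to prove the Brill-Noether Theorem is to degenerate to a chain of elliptic curves \cite{Welters}, or tropically to a chain of loops \cite{CDPR}, and to show that each link can contribute no more than its genus to the speciality of a linear series. Pflueger and Solomon observed that, for graphs, links of genus two can be used as well, provided that they satisfy a condition they call non-recurrence \cite{PS}. We use the analogous condition for algebraic curves (Definition~\ref{Def:Nonrecurrent}). Theorem~\ref{Thm:Main} is deduced from the following statement.

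\begin{theorem}
\label{Thm:Chain}
Let $n,h \geq 2$, and let $b$ be even with $2 \leq b \leq 6n-6$. Then there is a one-parameter family of covers in $\cH_{n,h,b}$ whose sources have as their stable limit a chain of nonrecurrent curves of genus one and two.
\end{theorem}

To construct the family, we degenerate $X$ to a chain of elliptic curves, and let the source run back and forth over this chain. The simplest way to turn around is to join two sheets by a double cover of a rational tail, as is done for $n=2$ in \cite{Bud2}. Each such turn uses at least two branch points, so this method requires $b \geq 2n-2$. To go below this bound, we need a turn that uses no branch points at all. We find one among the covers of an elliptic curve of degree four that are ramified only over the node. These covers have a single modulus, and the main step of the proof is to show that they are nevertheless nonrecurrent (Proposition~\ref{Prop:Caps}).

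\subsection{The Remaining Cases}

Theorem~\ref{Thm:Sharp} does not decide the cases where $h$ is odd and $6n-6 < b \leq 8n-8$. In this range, linear series pulled back from a general curve $X$ give no obstruction (Remark~\ref{Rmk:Pullback}), which suggests the following.

\begin{conjecture}
\label{Conj:Odd}
If $h \geq 3$ is odd and $2 \leq b \leq 8n-8$, then the source of a general cover in $\cH_{n,h,b}$ is Brill-Noether general.
\end{conjecture}

We do not consider unramified covers, which behave differently. For example, no unramified double cover of a curve of even genus is Brill-Noether general \cite[Section~3]{AF}.

\section{Preliminaries}

We work over $\CC$. A property holds for a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets.

\subsection{Hurwitz Spaces}
\label{Sec:Hurwitz}

A cover is primitive if and only if it is surjective on fundamental groups. By a theorem of Gabai and Kazez \cite{GK}, any two primitive, simply branched covers with the same invariants $(n,h,b)$ are identified by orientation-preserving homeomorphisms of their sources and targets. It follows that $\cH_{n,h,b}$ is connected. Since the deformations of a cover are the same as those of its target marked at the branch points, $\cH_{n,h,b}$ is smooth and irreducible of dimension $3h-3+b$.

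Recall that a finite map of nodal curves $Y_0 \to X_0$ is an \emph{admissible cover} if the nodes of $Y_0$ are precisely the preimages of the nodes of $X_0$, and the two branches at each node of $Y_0$ have the same ramification index. We call this number the \emph{index} of the node. We require $X_0$ to be stable when marked at its smooth branch points. Every admissible cover is the special fiber of a family of admissible covers, over a smooth irreducible curve, whose other fibers are covers of smooth curves. In this family, the ramification profile over each marked branch point is constant, and there are no further branch points \cite{HM, ACV}. We call such a family a \emph{smoothing}.

\subsection{Linear Series and Ramification}

Let $C$ be a smooth curve of genus $\gamma$, and let $\ell = (L,V) \in G^r_d(C)$ be a linear series. If $a_0 < \cdots < a_r$ are the orders of vanishing of the sections of $V$ at a point $p$, the \emph{weight} of $\ell$ at $p$ is
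\[
\wt_p(\ell) := \sum_{i=0}^r (a_i - i).
\]
The divisor $\sum_p \wt_p(\ell)\, p$ is the zero locus of the Wronskian of $V$, a nonzero section of $L^{\otimes(r+1)} \otimes K_C^{\otimes r(r+1)/2}$. Its degree is therefore $(r+1)(d+r(\gamma-1))$.

\begin{definition}
A smooth pointed curve $(C,p_1,\ldots,p_m)$ of genus $\gamma$ is \emph{unexceptional} if
\[
\sum_{i=1}^m \wt_{p_i}(\ell) \leq \rho(\gamma,r,d)
\]
for all $r,d$ and all $\ell \in G^r_d(C)$.
\end{definition}

This property is preserved by forgetting marked points. Every pointed rational curve is unexceptional, because $\rho(0,r,d) = (r+1)(d-r)$ is the degree of the Wronskian. The following standard argument converts a bound on weights into a bound on dimensions.

\begin{lemma}
\label{Lem:Wronskian}
If $(C,p)$ is unexceptional, then $C$ is Brill-Noether general.
\end{lemma}

\begin{proof}
Suppose that $G^r_d(C)$ is nonempty, of dimension $e$, and let $N = (r+1)(d+r(\gamma-1))$. The divisor of the Wronskian defines a morphism $G^r_d(C) \to \Sym^N C$, and we claim that it is finite. This divisor determines $L^{\otimes (r+1)}$, so it determines $L$ up to finitely many choices. For fixed $L$, the Wronskian is a morphism from the Grassmannian of $(r+1)$-planes in $H^0(C,L)$ to a projective space, under which $\cO(1)$ pulls back to the Pl\"ucker line bundle. Since the latter is ample, the claim follows.

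The image is therefore a closed subset of $\Sym^N C$ of dimension $e$. For each $j \geq 1$, the divisor $p+\Sym^{j-1} C$ is ample on $\Sym^j C$ \cite[Chapter~VII]{ACGH}. Applying this $e$ times, we see that the image meets $ep+\Sym^{N-e}C$. In other words, some $\ell \in G^r_d(C)$ has $\wt_p(\ell) \geq e$, so $e \leq \rho(\gamma,r,d)$.

Thus $W^r_d(C)$ is empty if $\rho(\gamma,r,d)<0$, and has dimension at most $\rho(\gamma,r,d)$ otherwise. Nonemptiness and the reverse inequality hold on every curve \cite[Chapter~V]{ACGH}.
\end{proof}

\subsection{Chains}

Given smooth twice-marked curves $(C_i,p_i,q_i)$ for $1 \leq i \leq k$, their \emph{chain} is the nodal curve obtained by gluing $q_i$ to $p_{i+1}$ for all $i<k$.

\begin{proposition}
\label{Prop:Chain}
Let $\{Y_t\}$ be a family of nodal curves over a smooth irreducible curve, with $Y_t$ smooth for $t \neq 0$. If $Y_0$ is a chain of unexceptional twice-marked curves, then $Y_t$ is Brill-Noether general for very general $t$.
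\end{proposition}

\begin{proof}
After a base change, we may choose a section $p(t)$ with $p(0)=p_1$. Let $g$ be the genus of $Y_t$, and fix integers $r,d,w$ with $w > \rho(g,r,d)$. The set of $t \neq 0$ such that some $\ell \in G^r_d(Y_t)$ has weight at least $w$ at $p(t)$ is closed. By Lemma~\ref{Lem:Wronskian}, it suffices to show that this set is not the whole punctured base.

Suppose that it is. By the theory of limit linear series \cite[Section~2]{EH86}, after inserting chains of rational curves at the nodes of $Y_0$, there is a linear series $\ell_Z \in G^r_d(Z)$ on each component $Z$ with the following properties. The weight at $p_1$ is at least $w$, and at each node the weights on the two branches have sum at least $(r+1)(d-r)$. Every component, marked at its nodes and at $p_1$ if it contains this point, is unexceptional. If there are $\delta$ nodes, then there are $\delta+1$ components, and summing over them gives
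\[
w + \delta (r+1)(d-r) \leq \sum_Z \rho(g(Z),r,d) = \rho(g,r,d) + \delta(r+1)(d-r).
\]
This contradicts the choice of $w$.
\end{proof}

\section{Nonrecurrent Curves}
\label{Sec:Nonrecurrent}

In this section, we construct the links of our chains. We first give a criterion for a twice-marked curve of genus at most two to be unexceptional, and then verify it for three families of covers of elliptic curves.

\subsection{Nonrecurrence}

The following definition is modeled on the non-recurrence condition for graphs of genus two in \cite{PS}.

\begin{definition}
\label{Def:Nonrecurrent}
Let $C$ be a smooth curve of genus $\gamma \in \{1,2\}$, and let $p,q \in C$ be distinct. We say that $(C,p,q)$ is \emph{nonrecurrent} if, for every line bundle $M$ of degree $\gamma-1$, there are at most $\gamma$ integers $j$ such that $M(jp-jq)$ has a nonzero section.
\end{definition}

\begin{example}
\label{Ex:Elliptic}
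In genus one, $(C,p,q)$ is nonrecurrent if and only if $p-q$ is not torsion.
\end{example}

\begin{lemma}
\label{Lem:Criterion}
A nonrecurrent curve is unexceptional.
\end{lemma}

\begin{proof}
Let $\ell=(L,V) \in G^r_d(C)$ have vanishing orders $a_0<\cdots<a_r$ at $p$ and $c_0>\cdots>c_r$ at $q$. Set $m_i = a_i+c_i-d+\gamma$. Then
\[
\rho(\gamma,r,d) - \wt_p(\ell)-\wt_q(\ell) = \gamma - \sum_{i=0}^r m_i ,
\]
so we must show that $\sum m_i \leq \gamma$.

The sections of $V$ vanishing to order at least $a_i$ at $p$ form a subspace of dimension $r+1-i$, and those vanishing to order at least $c_i$ at $q$ form a subspace of dimension $i+1$. These subspaces intersect nontrivially, so $L_i := L(-a_ip-c_iq)$ has a nonzero section. Since $\deg L_i = \gamma-m_i$, we have $m_i \leq \gamma$, and $L_i$ is trivial if equality holds. For each integer $j$, consider the line bundle
\[
M_j := L\big(-jp-(d-\gamma+1-j)q\big) = L_i\big( (a_i-j)p + (m_i-1-a_i+j)q \big)
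\]
of degree $\gamma-1$. It has a nonzero section whenever $j$ lies in
\[
J_i := \{ j \in \mathbb{Z} \mid a_i-m_i < j \leq a_i \}.
\]

We claim that the sets $J_i$ are disjoint. If $J_i$ meets $J_k$ with $i<k$, then $a_k - m_k < a_i < a_k$. This forces $m_k=\gamma=2$ and $a_k=a_i+1$. Since $c_i>c_k$ and $m_i \leq 2$, it follows that $m_i=2$ and $c_i=c_k+1$. Then $L_i$ and $L_k = L_i(q-p)$ are both trivial, which is impossible because $p \neq q$. By nonrecurrence, we conclude that $\sum m_i \leq \sum \vert J_i \vert \leq \gamma$.
\end{proof}

\subsection{Double Covers}

\begin{lemma}
\label{Lem:Double}
Let $E$ be a curve of genus one, and let $x,y \in E$ be points such that $x-y$ is not torsion. Let $C \to E$ be a double cover branched precisely at $x$ and $y$, with ramification points $p$ and $q$. Then $C$ has genus two, $p+q$ is a canonical divisor, and $(C,p,q)$ is nonrecurrent.
\end{lemma}

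\begin{proof}
The first two statements follow from the Riemann-Hurwitz formula. In particular, the hyperelliptic involution $\iota$ exchanges $p$ and $q$. Let $\sigma$ be the covering involution. It acts on $H^0(C,K_C)$ with eigenvalues $1$ and $-1$, so the same is true of the involution $\sigma\iota$. The quotient $\varphi \colon C \to E'$ by $\sigma\iota$ is therefore a double cover of a curve of genus one, and $\varphi(p)=\varphi(q)$.

Suppose that $M(jp-jq) \cong \cO(z_j)$ for all $j$ in some set $J$. Pushing forward to $E'$, we see that the points $z_j$ all lie in one fiber of $\varphi$. The class $p-q$ is not torsion, because it pushes forward to $x-y$ on $E$, so the points $z_j$ are distinct. Hence $\vert J \vert \leq 2$.
\end{proof}

\subsection{Covers of Degree Three and Four}

Our goal for the rest of this section is the following result, in which both marked points lie over the same point of the elliptic curve.

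\begin{proposition}
\label{Prop:Caps}
Let $(E,x)$ be a very general elliptic curve.
\begin{enumerate}
\item For a very general point $y \in E$, there is a nonrecurrent curve $(C,p,q)$ of genus two and a map $C \to E$ of degree $3$, with fiber $2p+q$ over $x$, simply branched over $y$, and unramified elsewhere.
\item There is a nonrecurrent curve $(C,p,q)$ of genus two and a map $C \to E$ of degree $4$, with fiber $2p+2q$ over $x$ and unramified elsewhere, whose monodromy group contains a $3$-cycle.
\end{enumerate}
\end{proposition}

We obtain these covers by smoothing covers of a nodal cubic. For $m \in \{2,3\}$, consider the rational function
\[
f(z) = z^m e(z), \qquad \text{where } e(z) = \frac{z-a}{z-1}.
\]
It has degree $m+1$. We choose the constant $a$, together with two points $p,q \in \CC \smallsetminus \{0,1,a\}$ of ratio $u = p/q$, as follows.

If $m=2$, we let $u$ be a transcendental number, and set
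\[
p = u+2, \qquad q = 1+2u^{-1}, \qquad a = 2p+q = 5+2u+2u^{-1}.
\]
The fiber of $f$ over $t \in \CC^*$ is given by $z^3-az^2-tz+t=0$. Three nonzero numbers $z_1,z_2,z_3$ therefore form such a fiber if and only if
\begin{equation}
\label{Eq:Fiber}
z_1+z_2+z_3 = a \qquad \text{and} \qquad z_1^{-1}+z_2^{-1}+z_3^{-1}=1.
\end{equation}
In particular, $2p+q$ is a fiber. By the Riemann-Hurwitz formula, $f$ has exactly one ramification point other than $0$, $\infty$, and $p$, and it is simple.

If $m=3$, we set
\[
p = -2+2\sqrt{3}, \qquad q=-2-2\sqrt{3}, \qquad a=-8,
\]
so that $u = \sqrt{3}-2$. The identity
\[
z^3(z+8)-64(z-1) = (z^2+4z-8)^2
\]
shows that $2p+2q$ is the fiber of $f$ over $64$. The only other ramification points are $0$ and $\infty$.

In both cases, $u$ is not a root of unity. Since $f(p)=f(q)$, we have
\begin{equation}
\label{Eq:Ratio}
e(p)/e(q) = u^{-m}.
\end{equation}

\begin{lemma}
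\label{Lem:NoTriple}
Let $j$ and $k$ be distinct nonzero integers. There is no $z \in \CC \smallsetminus \{0,1,a\}$ such that $f(z)=f(u^jz)=f(u^kz)$.
\end{lemma}

\begin{proof}
Suppose that such a number $z$ exists, and note that $z$, $u^jz$, and $u^kz$ are distinct. If $m=2$, then multiplying the two equations in \eqref{Eq:Fiber} gives
\[
(1+u^j+u^k)(1+u^{-j}+u^{-k}) = 5+2u+2u^{-1}.
\]
Since $u$ is transcendental, this is an identity of Laurent polynomials. But the constant term on the left is $3$, a contradiction.

Now let $m=3$. We first show that $z$ is real. Set $\lambda = u^j$. The equation $f(\lambda z)=f(z)$ gives $\lambda^3(\lambda z+8)(z-1) = (z+8)(\lambda z-1)$. After dividing by $\lambda-1$, this becomes
\[
\lambda(\lambda^2+\lambda+1)z^2 - (\lambda+1)(\lambda^2-8\lambda+1)z - 8(\lambda^2+\lambda+1) = 0.
\]
This is a quadratic equation in $z$ with real coefficients, and its discriminant is
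\[
(\lambda+1)^2(\lambda^2-8\lambda+1)^2 + 32\lambda(\lambda^2+\lambda+1)^2 = (\lambda^2+4\lambda+1)^2(\lambda^2+10\lambda+1).
\]
If $j = \pm 1$, then $\lambda^2+4\lambda+1=0$. If $j$ is even, then $\lambda>0$. If $j$ is odd and $\vert j \vert \geq 3$, then $\lambda<0$ and $\lambda+\lambda^{-1} \leq u^3+u^{-3} = -52$, so
\[
\lambda^2+10\lambda+1 = \lambda(\lambda+\lambda^{-1}+10) > 0.
\]
In every case the discriminant is nonnegative, so $z$ is real.

It follows that $f$ takes the same value at three distinct real numbers. On the other hand,
\[
f'(z) = \frac{3z^2(z-p)(z-q)}{(z-1)^2},
\]
and $q<1<p$. On $(-\infty,1)$, the function $f$ strictly increases to its maximum $f(q)=64$ and then strictly decreases. On $(1,\infty)$, it strictly decreases to its minimum $f(p)=64$ and then strictly increases. Hence no value is taken more than twice on the real line, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Caps}]
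Let $E_0$ be the nodal cubic obtained from $\PP^1$ by gluing $0$ to $\infty$. Let $C_0$ be the irreducible curve of arithmetic genus two obtained from $\PP^1$ by gluing $0$ to $\infty$ and $a$ to $1$. The function $f$ induces an admissible cover $C_0 \to E_0$, whose nodes have indices $m$ and $1$. Choose a smoothing $C_t \to E_t$. After a base change, $p$ and $q$ extend to sections, which we denote by the same letters.

For $t \neq 0$, the cover $C_t \to E_t$ has the ramification described in (1) if $m=2$, and in (2) if $m=3$. Its monodromy around the vanishing cycle is an $m$-cycle. Since $E_0$ is singular, the $j$-invariant of $E_t$ is not constant, so all but finitely many elliptic curves occur in this family.

We claim that $(C_t,p,q)$ is nonrecurrent for all but countably many $t$. If it fails to be nonrecurrent, then there are distinct nonzero integers $j,k$ and a point $z \in C_t$ such that both $z+jp-jq$ and $z+kp-kq$ are equivalent to effective divisors. For fixed $j$ and $k$, this is a closed condition on the pair $(t,z)$, so it suffices to show that it cannot be satisfied for all $t \neq 0$. If it is, then after a further base change we may take $z=z(t)$ to be a section of the family. There are two cases.

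First, suppose that $z=z(0)$ is a smooth point of $C_0$. By semicontinuity, the line bundle $\cO_{C_0}(z+jp-jq)$ has a nonzero section. Since $C_0$ is irreducible, the zero scheme of this section is a Cartier divisor of degree one, that is, a smooth point $z'$. The rational function
\[
\zeta \mapsto \frac{(\zeta-z)(\zeta-p)^j}{(\zeta-z')(\zeta-q)^j}
\]
thus takes equal values at $0$ and $\infty$, and equal values at $a$ and $1$. The first condition says that $z'=u^jz$. By \eqref{Eq:Ratio}, the second says that $e(z')=u^{-mj}e(z)$. It follows that $f(u^jz)=f(z)$. Similarly $f(u^kz)=f(z)$, contradicting Lemma~\ref{Lem:NoTriple}.

Next, suppose that $z(0)$ is a node, with maximal ideal $\mathfrak{m}$. By Riemann-Roch, the line bundle $K_{C_t}(jq-jp-z)$ has a nonzero section for $t \neq 0$. The ideal sheaf of the section $z$ is flat over the base and restricts to $\mathfrak{m}$ on $C_0$, so by semicontinuity
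\[
H^0\big(C_0, \mathfrak{m} \otimes \omega_{C_0}(jq-jp)\big) \neq 0.
\]
Let $\alpha,\beta \in \PP^1$ be the preimages of the other node. A nonzero element of this space is a rational differential on $\PP^1$, with opposite residues at $\alpha$ and $\beta$, whose divisor is at least $jp-jq-\alpha-\beta$. Comparing degrees, we see that it is the product of $\big((\zeta-p)/(\zeta-q)\big)^j$ with a differential whose divisor is $-\alpha-\beta$. The condition on residues then says that $\big((\zeta-p)/(\zeta-q)\big)^j$ takes equal values at $\alpha$ and $\beta$. If $\{\alpha,\beta\} = \{0,\infty\}$, this gives $u^j=1$, and if $\{\alpha,\beta\} = \{a,1\}$, it gives $u^{mj}=1$ by \eqref{Eq:Ratio}. Neither is possible, which proves the claim.

This proves (2), and it proves (1) for at least one point $y$. Finally, fix $(E,x)$ and deform the triple cover by moving $y$. Nonrecurrence fails on a countable union of closed subsets of the base of this deformation, and it holds at one point. It therefore holds for very general $y$.
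\end{proof}

\section{Folded Chains}
\label{Sec:Folded}

In this section, we prove Theorem~\ref{Thm:Chain} by assembling the covers of Section~\ref{Sec:Nonrecurrent} into an admissible cover of a chain of elliptic curves.

\subsection{Strands and Caps}

Let $(E_i,x_i,y_i)$, for $1 \leq i \leq h$, be very general twice-marked curves of genus one, and form their chain. Attach a rational curve $R_1$ to $E_1$ at $x_1$, and a rational curve $R_h$ to $E_h$ at $y_h$. We call the resulting curve $X_0$. We refer to $R_1 \cup E_1$ and $E_h \cup R_h$ as its \emph{left end} and \emph{right end}, and to $y_1$ and $x_h$ as their \emph{inner points}.

\begin{definition}
A \emph{folding pattern} of degree $n$ is a sequence $w=(w_1,\ldots,w_s)$ with $w_j \in \{1,2\}$ and $\sum w_j = n$, together with an integer $\gamma_j \in \{0,1,2\}$ for each $j$ such that $w_j=w_{j+1}=1$. We set $w_0=w_{s+1}=0$.
\end{definition}

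To a folding pattern we associate an admissible cover $Y_0 \to X_0$, built from \emph{strands} $S_1,\ldots,S_s$ and \emph{caps} $K_0,\ldots,K_s$.

The strand $S_j$ is a cover of $E_2 \cup \cdots \cup E_{h-1}$ of degree $w_j$. If $w_j=1$, it is a copy of this curve. If $w_j=2$, it is the chain of double covers of the curves $E_i$ branched at $x_i$ and $y_i$, glued at their ramification points. When $h=2$, the strand $S_j$ is just a node of index $w_j$.

The cap $K_j$ is a cover of degree $w_j+w_{j+1}$ of the left end if $j$ is even, and of the right end if $j$ is odd. Its ramification indices over the inner point are the nonzero numbers among $w_j$ and $w_{j+1}$. Writing $E \cup R$ for the end in question, we define the cap by the following table, whose last column counts branch points other than the inner point.

\medskip
\begin{center}
\begin{tabular}{c|l|c}
$w_j, w_{j+1}$ (in either order) & the cap $K_j$ & branch points \\ \hline
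$0,1$ & a copy of $E$ & $0$ \\
$0,2$ & a double cover of $E$ as in Lemma~\ref{Lem:Double} & $1$ \\
$1,2$ & a cover of $E$ as in Proposition~\ref{Prop:Caps}(1) & $1$ \\
$2,2$ & a cover of $E$ as in Proposition~\ref{Prop:Caps}(2) & $0$ \\
$1,1$ & two copies of $E$ joined by a curve $D_j$ & $2\gamma_j+2$
\end{tabular}
\end{center}
\medskip

In the last row, $D_j \to R$ is a double cover of genus $\gamma_j$, whose fiber over the node $E \cap R$ consists of two distinct points $p$ and $q$. The two copies of $E$ are attached at these points. If $\gamma_j=1$, we choose $(D_j,p,q)$ with $p-q$ not torsion, and if $\gamma_j=2$, we take $(D_j,p,q)$ to be a curve as in Lemma~\ref{Lem:Double}. In both cases the map to $R$ is given by the pencil $\vert p+q \vert$.

In the second and third rows, the additional branch point is a very general point of $E$. In the first four rows the cover of $E$ is then unramified over $E \cap R$, and we complete the cap by attaching a copy of $R$ at each point of this fiber. We choose the branch points counted in the table to be pairwise distinct. On $R$, this is arranged by composing the maps $D_j \to R$ with automorphisms fixing the node. If $R_1$ or $R_h$ carries no branch points, we delete it and its preimage.

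Finally, we attach the two extremities of the strand $S_j$ to the caps $K_{j-1}$ and $K_j$, which lie over opposite ends of $X_0$, at points of ramification index $w_j$. We do this so that each point over an inner point is used once. The result is an admissible cover $Y_0 \to X_0$ of degree $n$, simply branched away from the nodes.

\begin{example}
Figure~\ref{Fig:Fold} depicts the cover associated to $w=(1,2,2)$ when $h=3$. Here $n=5$ and $b=2$, and both branch points lie on $E_3$. The source is a chain of two curves of genus one and five curves of genus two, so $g=12$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw (0,3)--(6,3);
\draw[double distance=2pt] (0,2)--(6,2);
\draw[double distance=2pt] (0,1)--(6,1);
\draw[fill=white, rounded corners] (-.7,2.7) rectangle (.7,3.3);
\draw[fill=white, rounded corners] (2.3,2.7) rectangle (3.7,3.3);
\draw[fill=white, rounded corners] (5.3,1.7) rectangle (6.7,3.3);
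\draw[fill=white, rounded corners] (2.3,1.7) rectangle (3.7,2.3);
\draw[fill=white, rounded corners] (-.7,.7) rectangle (.7,2.3);
\draw[fill=white, rounded corners] (2.3,.7) rectangle (3.7,1.3);
\draw[fill=white, rounded corners] (5.3,.7) rectangle (6.7,1.3);
\node at (0,3) {$1$};
\node at (3,3) {$1$};
\node at (6,2.5) {$3$};
\node at (3,2) {$2$};
\node at (0,1.5) {$4$};
\node at (3,1) {$2$};
\node at (6,1) {$2$};
\draw[->] (3,.45)--(3,-.15);
\draw (0,-.7)--(6,-.7);
\draw[fill=white, rounded corners] (-.7,-1) rectangle (.7,-.4);
\draw[fill=white, rounded corners] (2.3,-1) rectangle (3.7,-.4);
\draw[fill=white, rounded corners] (5.3,-1) rectangle (6.7,-.4);
\node at (0,-.7) {$E_1$};
\node at (3,-.7) {$E_2$};
\node at (6,-.7) {$E_3$};
\end{tikzpicture}
\caption{A folded chain. Each component of the source is labeled by its degree, and double lines indicate nodes of index two.}
\label{Fig:Fold}
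\end{figure}
\end{example}

\begin{lemma}
\label{Lem:Stable}
The stable model of $Y_0$ is a chain of nonrecurrent curves.
\end{lemma}

\begin{proof}
The copies of $R_1$ and $R_h$ are rational tails, and the curves $D_j$ with $\gamma_j=0$ are rational bridges. After contracting them, what remains is a chain, traversed in the order $K_0,S_1,K_1,\ldots,S_s,K_s$. Each interior component, marked at its two nodes, is nonrecurrent by Example~\ref{Ex:Elliptic}, Lemma~\ref{Lem:Double}, or Proposition~\ref{Prop:Caps}. The first and last components have a single node. We take their second marked point to be a very general point if the genus is one, and the other ramification point if the genus is two.
\end{proof}

\subsection{Counting Branch Points}

\begin{lemma}
\label{Lem:Count}
For every $n \geq 2$ and every even $b$ with $2 \leq b \leq 6n-6$, there is a folding pattern of degree $n$ whose associated cover has exactly $b$ smooth branch points.
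\end{lemma}

\begin{proof}
Each maximal run of $2$'s in $w$ is bounded by two caps having one branch point each. If there are $c$ such runs, then the number of branch points is
\[
2c + \sum_{j \,:\, w_j=w_{j+1}=1} (2\gamma_j+2).
\]
Write $b=2k$. If $n-1 \leq k \leq 3n-3$, we take $w=(1^n)$, where exponents denote repetition, and choose $\gamma_1,\ldots,\gamma_{n-1}$ with sum $k-n+1$. If $1 \leq k \leq n-2$, we set every $\gamma_j$ equal to zero, and take
\[
w = \left\{ \begin{array}{ll}
(1^k,2^{(n-k)/2}) & \text{if $n-k$ is even,} \\
(2^{n/2}) & \text{if $n-k$ is odd and $k=1$,} \\
(2,1^{k-1},2^{(n-k-1)/2}) & \text{if $n-k$ is odd and $k \geq 2$.}
\end{array} \right.
\]
In the last case $n-k \geq 3$, so there are two runs of $2$'s. The number of branch points in these three cases is $2+2(k-1)$, $2$, and $4+2(k-2)$, respectively, and each of these is equal to $2k$.
\end{proof}

\subsection{Primitivity}

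It remains to check that our covers smooth into the correct component of the Hurwitz space.

\begin{lemma}
\label{Lem:Primitive}
Let $Y \to X$ be a smooth fiber of a smoothing of the cover associated to a folding pattern. Then $Y \to X$ is primitive.
\end{lemma}

\begin{proof}
Primitivity is a topological property, so we may assume that the fiber is close to the special fiber. The vanishing cycles cut $X$ into surfaces with boundary $X_A$, one for each component $A$ of $X_0$. Their preimages cut $Y$ into surfaces $Y_Z$, one for each component $Z$ of $Y_0$. If $Z$ lies over $A$, then $Y_Z \to X_A$ is obtained topologically from $Z \to A$ by removing discs around the nodes. This map is not a composition of two covers of degree greater than one. Indeed, either its degree is at most $3$, or its degree is $4$ and its monodromy group contains a $3$-cycle, in which case this group is doubly transitive.

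Suppose that $Y \to X$ factors through a connected unramified cover $X' \to X$. The image $X'_Z$ of $Y_Z$ is a connected component of the preimage of $X_A$ in $X'$. We say that $Z$ is \emph{collapsed} if $X'_Z \to X_A$ has degree one. By the previous paragraph, $Z$ is collapsed as soon as $Y_Z \to X'_Z$ is not injective. This occurs in each of the following situations.
\begin{enumerate}
\item The component $Z$ has a ramification point that is not a node of $Y_0$. In this case $Y_Z \to X'_Z$ is ramified.
\item The component $Z$ meets a collapsed component at a node of index two. In this case their common boundary circle is a double cover of its image in $X'$.
\end{enumerate}

Components of degree one are collapsed by definition, and the curves $D_j$ are collapsed by (1). Every other component belongs to the subchain determined by a maximal run of $2$'s in $w$, including the two caps that bound the run. Consecutive components of this subchain meet at nodes of index two, and its first component satisfies (1). Hence every component is collapsed.

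It follows that $X' \to X$ is trivial over each $X_A$. These surfaces are glued in a chain along single circles, so by van Kampen's theorem their fundamental groups generate that of $X$. The cover $X' \to X$ is therefore trivial, and since $X'$ is connected, it has degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Chain}]
Choose a folding pattern as in Lemma~\ref{Lem:Count}, and a smoothing of the associated admissible cover. Its smooth fibers lie in $\cH_{n,h,b}$ by Lemma~\ref{Lem:Primitive}. By Lemma~\ref{Lem:Stable}, the stable limit of their sources is a chain of nonrecurrent curves.
\end{proof}

\section{Dimensions of Brill-Noether Varieties}
\label{Sec:Dim}

We now prove the main theorems.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Consider the stable model of the family of sources in Theorem~\ref{Thm:Chain}. By Lemma~\ref{Lem:Criterion}, its special fiber is a chain of unexceptional curves. By Proposition~\ref{Prop:Chain}, some cover in $\cH_{n,h,b}$ has a Brill-Noether general source. Brill-Noether generality is an open condition, since it amounts to upper bounds on $\dim W^r_d$ for the finitely many pairs with $0 \leq r \leq d \leq 2g-2$. The result follows from the irreducibility of $\cH_{n,h,b}$.
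\end{proof}

\begin{corollary}
Let $n,h \geq 2$, let $X$ be a general curve of genus $h$, and let $B \subset X$ be a general set of $b$ points, where $2 \leq b \leq 6n-6$. Then every primitive cover of $X$ of degree $n$ that is simply branched with branch locus $B$ has a Brill-Noether general source.
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:Main}, the covers in $\cH_{n,h,b}$ whose source is not Brill-Noether general form a closed subset of dimension less than $3h-3+b$. This subset cannot dominate the moduli space of pairs $(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
By Theorem~\ref{Thm:Main}, it suffices to prove the negative statements. The map $\pi^* \colon \Pic^d(X) \to \Pic^{nd}(Y)$ is finite, and it carries $W^r_d(X)$ into $W^r_{nd}(Y)$. Substituting $g = n(h-1)+1+b/2$ into the definition of $\rho$, we obtain
\begin{equation}
\label{Eq:Pullback}
\rho(g,r,nd) = n\rho(h,r,d) + r\Big( (n-1)(r+2) - \frac{b}{2} \Big).
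\end{equation}

If $h$ is even, let $d=(h+2)/2$. Then $\rho(h,1,d)=0$, so $W^1_d(X)$ is nonempty, and hence so is $W^1_{nd}(Y)$. By \eqref{Eq:Pullback}, we have $\rho(g,1,nd) = 3n-3-b/2$, which is negative when $b>6n-6$.

If $h$ is odd, let $d=(h+3)/2$. Then $\rho(h,1,d)=1$, so $W^1_{nd}(Y)$ has dimension at least one. By \eqref{Eq:Pullback}, we have $\rho(g,1,nd) = 4n-3-b/2$, which is at most zero when $b>8n-8$.
\end{proof}

\begin{remark}
\label{Rmk:Pullback}
Suppose that $h$ is odd, $b \leq 8n-8$, $r \geq 1$, and $\rho(h,r,d) \geq 0$. If $r \geq 2$, then the second term in \eqref{Eq:Pullback} is nonnegative. If $r=1$, then this term is at least $1-n$, and $\rho(h,1,d) \geq 1$ because it is odd. In either case $\rho(g,r,nd) \geq \rho(h,r,d)$. The families of linear series pulled back from a general curve $X$ are therefore consistent with Conjecture~\ref{Conj:Odd}.
\end{remark}

\begin{thebibliography}{CDPR12}

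\bibitem[ACV03]{ACV}
D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AF11]{AF}
M.~Aprodu and G.~Farkas, \emph{Green's conjecture for general covers}, arXiv:1105.3933.

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Bud24a]{Bud1}
A.~Bud, \emph{The birational geometry of $\overline{\mathcal{R}}_{g,2}$ and Prym-canonical divisorial strata}, Selecta Math. \textbf{30} (2024).

\bibitem[Bud24b]{Bud2}
A.~Bud, \emph{Prym-Brill-Noether theory for ramified double covers}, arXiv:2411.00716.

\bibitem[CDPR12]{CDPR}
F.~Cools, J.~Draisma, S.~Payne, and E.~Robeva, \emph{A tropical proof of the Brill-Noether theorem}, Adv. Math. \textbf{230} (2012), 759--776.

\bibitem[DLC23]{DLC}
S.~D'Evangelista and M.~Lelli-Chiesa, \emph{Double covers of curves on Nikulin surfaces}, arXiv:2305.06128.

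\bibitem[EH86]{EH86}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[FT16]{FT}
G.~Farkas and N.~Tarasca, \emph{Du Val curves and the pointed Brill-Noether theorem}, arXiv:1606.02725.

\bibitem[GK87]{GK}
D.~Gabai and W.~Kazez, \emph{The classification of maps of surfaces}, Invent. Math. \textbf{90} (1987), 219--242.

\bibitem[GH80]{GH80}
P.~Griffiths and J.~Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. \textbf{47} (1980), 233--272.

\bibitem[HM82]{HM}
J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[JR17]{JR}
D.~Jensen and D.~Ranganathan, \emph{Brill-Noether theory for curves of a fixed gonality}, arXiv:1701.06579.

\bibitem[KLC24]{KLC}
A.~L. Knutsen and M.~Lelli-Chiesa, \emph{Pencils on general covers of an elliptic curve}, arXiv:2401.03519.

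\bibitem[LLV20]{LLV}
E.~Larson, H.~Larson, and I.~Vogt, \emph{Global Brill-Noether theory over the Hurwitz space}, arXiv:2008.10765.

\bibitem[Lar19]{Larson}
H.~Larson, \emph{A refined Brill-Noether theory over Hurwitz spaces}, arXiv:1907.08597.

\bibitem[Pfl16]{Pflueger}
N.~Pflueger, \emph{Brill-Noether varieties of $k$-gonal curves}, arXiv:1603.08856.

\bibitem[PS25]{PS}
N.~Pflueger and N.~Solomon, \emph{Twice-marked banana graphs \& Brill-Noether generality}, Algebr. Comb. \textbf{8} (2025), 1415--1457; revised version at arXiv:2211.17258.

\bibitem[Sch16]{Schwarz}
I.~Schwarz, \emph{Brill-Noether theory for cyclic covers}, arXiv:1603.05084.

\bibitem[Wel85]{Welters}
G.~Welters, \emph{A theorem of Gieseker-Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 671--683.

\end{thebibliography}

\end{document}
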